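\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[authoryear]{natbib}
\newtheorem{lem}{Lemma}
\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}
\newcommand{\E}{\mathbb{E}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\Rev}{\mathcal{R}}
\newcommand{\Du}{\mathsf{D}}

\begin{document}
\title{An Exactly Optimal Auction under Mean Constraints\\ among All Mechanisms}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A seller of one good knows the range and the means of the bidders' private values, and nothing else about their values or beliefs. Che showed that a second-price auction with a random reserve price has the best revenue guarantee among \emph{competitive} mechanisms. We solve the problem without that restriction. For every number of bidders and every vector of means, we give a formula for the optimal guarantee and construct a mechanism that attains it exactly. The mechanism has an equilibrium in undominated strategies under every information structure, and every such equilibrium delivers the guarantee. Values are independent in the worst case, so unknown correlation and beliefs cost the seller nothing. No dominant-strategy mechanism attains the guarantee, which therefore always exceeds that of the second-price auction.
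\end{abstract}

\section{Introduction}

The optimal auction of \citet{myerson} is tailored to a distribution of values. A seller may trust much less than a distribution, for instance only an upper bound on values and an estimate of each bidder's mean. She can then rank mechanisms by their \emph{revenue guarantee}, the lowest expected revenue over all distributions and beliefs consistent with what she knows.

Which mechanism has the best guarantee? \citet{che} answers this question among competitive mechanisms, which never sell to a bidder whose value is known to be below a rival's. He finds a saddle point at which the seller runs a second-price auction with a random reserve price. He also shows that this saddle point fails once all mechanisms are admitted.

We find a saddle point of the unrestricted problem, for all $n\ge2$ and all means $m_1,\dots,m_n\in(0,1)$. Let $\psi$ be the inverse of $y\mapsto y+(1-y)\ln(1-y)$ on $[0,1]$, extended by $\psi=1$ on $[1,\infty)$. The optimal guarantee is
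\begin{equation}\label{eq:value}
R^*=1-\max_{0<s\le1}\;s\prod_{i=1}^n\psi\Big(\frac{1-m_i}{s}\Big).
\end{equation}
The restriction to competitive mechanisms always has a cost, and the cost can be large. When all means equal $1/2$, the guarantees compare as follows.
\begin{center}
\begin{tabular}{lccc}
 & $n=2$ & $n=3$ & $n=10$\\ \hline
competitive mechanisms & 0.317 & 0.377 & 0.464\\
all mechanisms & 0.339 & 0.455 & 0.49998
\end{tabular}
\end{center}

The result is exact in two respects. First, a single mechanism attains $R^*$, with no approximation. Each bidder reports his value and a second number, his \emph{rank}, and receives a rebate that depends on the ranks and on his rivals' reports. Second, we keep Che's convention that a mechanism earns zero wherever it has no equilibrium in undominated strategies. This convention is demanding. With general signal spaces, even a game with finitely many actions can have no equilibrium \citep{hellman}.

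The closest work, apart from \citet{che}, restricts either the seller or nature. \citet{carrasco} solve the case of one buyer. With correlated values and known means, \citet{kocyigit} optimize over highest-bidder lotteries, and \citet{suzdaltsev} over deterministic dominant-strategy mechanisms. Suzdaltsev's linear score auctions are a component of our construction.

\citet{chenyang} minimize optimal revenue over \emph{independent} distributions with a common mean. For equal means, our worst case is their distribution, and our upper bound is theirs. \citet{bt} and \citet{zhang} attain that bound for two bidders whose values are known to be i.i.d. We attain it for any number of bidders, without independence. \citet{bachrach} obtain unrestricted optima when the seller instead knows the expected highest or second-highest value. Dominant-strategy mechanisms are optimal there, unlike here.

\citet{bdmeans} and \citet{bdf} solve the problem with known means when bidders need not know their own values. Nature is stronger in their model, and their worst cases are not available with private values. We borrow two ideas from \citet{bdcommon,bdstructure}: bounding revenue through local upward deviations, and using transfers to average that bound over exponentially distributed actions. Our main task is to make the bound tight for private values while keeping payoffs continuous. Our existence argument adapts the minimax method of \citet{hs}.

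Section \ref{sec:model} gives the model. Section \ref{sec:auction} constructs the worst case and the auction. Section \ref{sec:main} states the main theorem, and Section \ref{sec:conc} concludes. The longer proofs are in the Appendix.

\section{Model}\label{sec:model}

The model is that of \citet{che}. There are $n\ge2$ bidders with values $v_i\in[0,1]$ and means $1>m_1\ge\dots\ge m_n>0$. Let $\mathcal P(m)$ be the set of distributions on $[0,1]^n$ with these means. We often work with the \emph{shortfall} $c_i=1-v_i$.

An information structure $I$ gives each bidder a signal $\sigma_i$ in an arbitrary measurable space $S_i$. The signal includes his own value. Together with $F\in\mathcal P(m)$, it determines a common prior $Q$ on signals. Under the structure $I_0$, each bidder observes only his value.

A mechanism $M$ consists of measurable message spaces, allocation probabilities $x_i\ge0$ with $\sum_ix_i\le1$, and payments $t_i$. Bidder $i$'s payoff is $v_ix_i-t_i$. An equilibrium is a Bayes-Nash equilibrium in which interim payoffs are nonnegative.\footnote{Che states participation in both ex ante and interim form. We use the interim form, as his optimality proof does. Our mechanism satisfies more: each bidder has a message that secures a nonnegative payoff against all opposing messages.} A strategy is undominated if, almost surely, its message is not weakly dominated given the bidder's value. Let $\Rev(M,I,F)$ be the infimum of expected revenue over equilibria in undominated strategies, and zero if there are none. The guarantee of $M$ is $\inf_{I,F}\Rev(M,I,F)$.

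\section{Robustly Optimal Auction}\label{sec:auction}

\subsection{Nature's strategy}

Define
\[
\phi(y)=y+(1-y)\ln(1-y)=\sum_{r\ge2}\frac{y^r}{r(r-1)},\qquad \theta(y)=\frac{\phi(y)}{y\phi'(y)}.
\]
The coefficients are positive, so $x\mapsto\ln\phi(e^x)$ is strictly convex. Hence $\theta$ decreases strictly from $\theta(0+)=1/2$ to $\theta(1)=0$.

\paragraph{Active bidders.}
Let $y_i(s)=\psi((1-m_i)/s)$. The sum $\sum_i\theta(y_i(s))$ is continuous, nondecreasing in $s$, and zero for small $s$. From now on, $s$ is the largest number in $(0,1]$ at which this sum is at most one. It attains the maximum in \eqref{eq:value}, because the elasticity of $s\prod_iy_i(s)$ is $1-\sum_i\theta(y_i(s))$.

Bidder $i$ is \emph{active} if $m_i>1-s$. Let the active bidders be $1,\dots,k$. If $s=1$, then $k=n$. If $s<1$, then the sum equals one and $k\ge3$. Indices below range over active bidders. Write
\begin{gather*}
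y_i=y_i(s),\qquad q_i=1-y_i,\qquad \ell_i=-\ln q_i,\qquad \theta_i=\theta(y_i)=\frac1{\ell_i}-\frac{q_i}{y_i},\\
\Pi=\prod_iy_i,\qquad \lambda_i=\frac{\Pi}{y_i\ell_i},\qquad \Delta=\Pi-\sum_i\lambda_i\phi(y_i)=\Pi\Big(1-\sum_i\theta_i\Big)\ge0.
\end{gather*}
Note that $\theta_1\ge\dots\ge\theta_k$, and that $\Delta>0$ if $k=2$. Since $1-m_i=s\phi(y_i)$ and $(1-s)\Delta=0$,
\begin{equation}\label{eq:identity}
R^*=1-s\Pi=1-\Delta-\sum_i\lambda_i(1-m_i).
\end{equation}

\paragraph{Worst-case distribution.}
Let $\mu_i$ be the law on $A_i=[0,\ell_i]$ with density $e^{-a}$ and an atom $q_i$ at $\ell_i$. Under $F^*$, the variables $a_i\sim\mu_i$ are independent and
\[
v_i=1-s(1-q_ie^{a_i}).
\]
The mean of $v_i$ is $1-s\phi(y_i)=m_i$. Each inactive bidder has value equal to his mean.

\begin{lem}\label{lem:upper}
Under $(I_0,F^*)$, every equilibrium of every mechanism has revenue at most $R^*$.
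\end{lem}
\begin{proof}
An active bidder has $\Pr(v_i\ge v)=sq_i/(v-1+s)$ on $[1-sy_i,1]$. His virtual value is therefore $1-s$ below $1$, and $1$ at the atom. An inactive bidder's virtual value is his value, which is at most $1-s$. By independence and the envelope formula \citep{myerson}, revenue is expected virtual surplus less the payoffs of the lowest types. Some bidder has value $1$ with probability $1-\Pi$. So revenue is at most $(1-\Pi)+(1-s)\Pi=R^*$.
\end{proof}

\subsection{A verification lemma}

In our auction, inactive bidders receive and pay nothing. Each active bidder sends a rank $a_i\in A_i$ and reports his shortfall. Let $t_i(a,c)$ and $U_i(a,c)$ be his payment and payoff under truthful reports. Let $D_i$ denote the right derivative in $a_i$, with the convention that $D_i=0$ at $a_i=\ell_i$.

\begin{lem}\label{lem:verify}
Suppose that $U_i$ is bounded, uniformly Lipschitz in $a_i$ and right differentiable in $a_i$, and that
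\begin{equation}\label{eq:cert}
\sum_it_i(a,c)+\sum_iD_iU_i(a,c)\ \ge\ 1-\Delta-\sum_i\lambda_ic_i\qquad\text{for all }(a,c).
\end{equation}
Then, under every $I$ and every $F\in\mathcal P(m)$, every equilibrium with truthful reports has revenue at least $R^*$.
\end{lem}
\begin{proof}
Bidder $i$ does not gain by always replacing $a_i$ with $\min\{a_i+\eta,\ell_i\}$. Divide his gain by $\eta$ and let $\eta\downarrow0$. Dominated convergence gives $\E[D_iU_i]\le0$. Now take expectations in \eqref{eq:cert} and use \eqref{eq:identity}.
\end{proof}

The design is guided by the worst case, with ranks distributed as $\mu=\prod_i\mu_i$. There, rank $a_i<\ell_i$ should win with probability $\lambda_ia_i$. This forces a bidder near his top rank to beat all lower ranks. When $\Delta=0$, it also forces the good to be always sold, though never to rank zero. A rule based on ranks alone must then be discontinuous where two ranks are at the top, and, when $\Delta=0$, where all ranks are zero. We let the value reports decide in those two places.

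\subsection{Seller's strategy}

The auction $M^\circ$ uses positive constants $b_i,\bar z_i,\varepsilon,N$, an integer $K$, smooth distribution functions $\pi_i$ on $A_i$, and smooth functions $z_i:A_i\to[0,\bar z_i]$. These are specified in the Appendix. For each active bidder, the seller independently draws
\[
\tau_i\sim\pi_i,\qquad \zeta_i\sim\mathrm{Uniform}[1,1+\varepsilon],\qquad h_i\sim\mathrm{Binomial}\big(K,z_i(a_i)/\bar z_i\big).
\]
Bidder $i$ is a \emph{finalist} if $a_i\ge\tau_i$. His \emph{weight} is $w_i=b_i\zeta_ie^{a_i}$ and his \emph{label} is $h_i$. Let $\Du$ be the event that $k\ge3$ and every $j\ge3$ is a non-finalist with label zero.

\paragraph{Allocation.} There are three cases, and ties are broken by index.
\begin{enumerate}
\item \emph{Duel.} On $\Du$, the good goes to the bidder $i\in\{1,2\}$ with the lower $c_i/(y_ie^{a_i})$.
\item \emph{Final.} Off $\Du$, if there is a finalist, select the finalist with the lowest $c_i/w_i$. He gets the good if $c_i\le N(\ell_i-\tau_i)$. Otherwise it is unsold.
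\item \emph{Lottery.} In the remaining case, bidder $i$ gets the good with a probability $\xi_i(h)$ that depends only on the labels.
\end{enumerate}

\paragraph{Payments.}
Call the participants in a duel or final \emph{contestants}. A contestant wins if $c_i<p_i$ and loses if $c_i>p_i$. His threshold in the duel and in the final is, respectively,
\[
p_i=y_ie^{a_i}\frac{c_{3-i}}{y_{3-i}e^{a_{3-i}}},\qquad
p_i=\min\Big\{N(\ell_i-\tau_i),\ w_i\min_{\text{finalists }j\ne i}\frac{c_j}{w_j}\Big\},
\]
where $\min\emptyset=\infty$. Whoever gets the good pays $1$. A contestant who loses pays $p_i$. Every active bidder also receives a rebate $P_i(a,c_{-i})$.

Apart from the rebate, a contestant's payoff is $-c_i$ if he wins and $-p_i$ if he loses. Thus a truthful report is optimal at every rank and against all opposing messages. Let $L_i(a)$ be the probability that $i$ gets the good through the lottery. Then $U_i=P_i-C_i$, where
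\begin{equation}\label{eq:C}
C_i(a,c)=c_iL_i(a)+\E\big[\min\{c_i,p_i\};\ i\text{ is a contestant}\big].
\end{equation}

\begin{thm}\label{thm:auction}
The parameters, the lottery $\xi$ and the rebates can be chosen so that each $U_i$ is continuous, $U_i\ge0$ whenever $a_i=0$, and the hypotheses of Lemma \ref{lem:verify} hold. In particular, every equilibrium of $M^\circ$ with truthful reports has revenue at least $R^*$.
\end{thm}
\begin{proof}
See Appendices \ref{app:weights}--\ref{app:cert}.
\end{proof}

\section{Optimal Unrestricted Mechanism}\label{sec:main}

Because the $U_i$ are continuous, $M^\circ$ has a truthful equilibrium whenever $Q$ is absolutely continuous with respect to the product of its marginals \citep{balder}. To cover every information structure, and to make truthfulness a consequence of dominance, we add two kinds of messages. Both serve only this technical purpose. The result is the mechanism $M^*$.

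\paragraph{Plans.}
A \emph{device} takes an input in a finite set $\{1,\dots,n_i\}$ from each active bidder and reads any other integer as $1$. It returns a finitely supported rational distribution over rational points of $A=\prod_iA_i$. There are countably many devices.

An ordinary message is a value report together with a \emph{plan}. A \emph{direct} plan is a number $a_i\in A_i$. A \emph{mediated} plan is such a number together with a sequence of devices and a sequence of inputs.

Suppose that all mediated plans name the same devices. The seller feeds the $r$th inputs to the $r$th device, using input $1$ for direct plans, and obtains a distribution on $A$. If the Ces\`aro averages of these distributions converge weakly, she draws $\alpha$ from the limit. If the devices disagree or the averages diverge, she sets $\alpha=0$ and fines each mediated bidder $2\bar U$, where $\bar U$ bounds all payoffs of $M^\circ$ in absolute value. She then runs $M^\circ$ with rank $a_i$ for a direct bidder and rank $\min\{\alpha_i+a_i,\ell_i\}$ for a mediated one.

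\paragraph{Audits.}
An active bidder may instead send an \emph{audit}, which names one plan for each other active bidder. An audit cancels the procedure above. Each auditor pays $1$ and gets nothing. Each other active bidder, with reported value $v_i'$, gets the good with probability $v_i'/k$ and pays $(v_i')^2/(2k)$. He also receives $1$ if his plan is the one named by the lowest-indexed auditor.

\begin{thm}\label{thm:main}
Let $n\ge2$ and $m\in(0,1)^n$. The mechanism $M^*$ has an equilibrium in undominated strategies under every $(I,F)$. For every mechanism $M$, every $I$ and every $F\in\mathcal P(m)$,
\[
\Rev(M,I_0,F^*)\ \le\ \Rev(M^*,I_0,F^*)=R^*\ \le\ \Rev(M^*,I,F).
\]
Thus $M^*$ has the highest revenue guarantee among all mechanisms.
\end{thm}
\begin{proof}
See Appendix \ref{app:main}.
\end{proof}

Since $F^*$ is a product distribution, a seller who knew that values were independent and that the information structure was $I_0$ could guarantee no more than $R^*$. Without that knowledge, however, she cannot reach $R^*$ in dominant strategies.

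\begin{cor}\label{cor:ds}
No dominant-strategy, ex post individually rational direct mechanism guarantees $R^*$ under truth-telling. In particular, $R^*$ strictly exceeds the optimal competitive guarantee of \citet{che} for all $n\ge2$ and all means.
\end{cor}
\begin{proof}
Suppose that such a mechanism, with revenue function $T(v)$, guarantees $R^*$. A supporting hyperplane to the convex envelope of $T$ at the interior point $m$ gives an affine function $\mathcal L\le T$ with $\mathcal L(m)\ge R^*$. Perturb the active means to $m'$ while holding $s$ fixed. The proof of Lemma \ref{lem:upper} gives
\[
\mathcal L(m')\le1-s\prod_i\psi\big((1-m_i')/s\big),
\]
with equality at $m$. The right side has partial derivatives $\lambda_i$ there. Hence $T=\mathcal L=1-\Delta-\sum_i\lambda_ic_i$ almost surely under $F^*$, and Lemma \ref{lem:upper} holds with equality.

Equality requires that the lowest types have zero payoff, and that the good goes to a bidder with value $1$ whenever there is one. By ex post participation and the ex post envelope formula, a bidder then has zero payoff, almost surely, whenever a rival has value $1$. So $T=1$ almost surely on $\{v_1=v_2=1\}$. But $\mathcal L<1$ on a part of this event with positive probability, because $\Delta>0$ or $k\ge3$. This is a contradiction. The last claim follows because a second-price auction attains Che's guarantee.
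\end{proof}

The formula also gives the large-market behavior, for comparison with the rate $O(1/n)$ in \citet{che}.

\begin{cor}
If all means equal $m$, then $m-R^*=(1+o(1))(1-m)e^{-n}$ as $n\to\infty$.
\end{cor}
\begin{proof}
For large $n$ we have $s<1$, so $n\theta=1$, that is, $n/\ell=1+nq/y$. Then $\ell\to\infty$, $n\sim\ell$ and $n-\ell=n\ell q/y\to0$, so $q\sim e^{-n}$. Finally,
\[
\frac{1-R^*}{1-m}=\frac{y^n}{\phi(y)}=y^{n-1}\Big(1+\frac{nq}y\Big)=1+q+O(n^2q^2).\qedhere
\]
\end{proof}

\section{Conclusion}\label{sec:conc}

With known means and range, the private-value auction problem has a saddle point among all mechanisms. Nature chooses independent values, and the seller uses ranks and rebates to protect herself against every other distribution and information structure. Like Che's theorem, the result concerns equilibria in undominated strategies. Unlike his auction, ours relies on the bidders' common prior and can charge losers. We have not determined the best guarantee when either feature is ruled out.

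\appendix
\section{Proofs}

Write $d_i=\ell_i-a_i$. The symbols $\E_\mu$, $\E_i$ and $\E_{-i}$ denote integration over all ranks, over $a_i$, and over $a_{-i}$, under $\mu$. The constants are chosen in this order: $\varepsilon$ small, $\rho$ small, $K$ large, $N$ large.

\subsection{The weights}\label{app:weights}

Let $\kappa_i=(e^{\ell_i}-1)/\ell_i$, $\bar b_i=1/(1+\kappa_i)$ and $b_i=y_i\bar b_i$.

\begin{lem}\label{lem:weights}
For every $j$, \ $\displaystyle\frac{q_j}{b_j}\sum_{i\ne j}b_i\prod_{l<j,\ l\ne i}y_l<\lambda_j$.
\end{lem}
\begin{proof}
Since $\lambda_jb_j/q_j=(1-\bar b_j)\Pi/y_j$, the claim is equivalent to
\begin{equation}\label{eq:w1}
\sum_{i<j}\bar b_i+\sum_{i>j}b_i<(1-\bar b_j)\prod_{l>j}y_l.
\end{equation}
We have $\theta_i=(\kappa_i-1)/(\kappa_i\ell_i)$. Also $\kappa_i\ge e^{\ell_i/2}$, so $\kappa_i-1/\kappa_i>\ell_i$, which says that $\bar b_i<\theta_i$. We show below that
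\begin{equation}\label{eq:w2}
b_l/y_2+q_l(1-\theta_l)\le\theta_l\qquad(l\ge3).
\end{equation}
Let $j'=\max\{j,2\}$. Using $\theta_l\le\theta_j$ for $l>j$, then \eqref{eq:w2} and $\sum_i\theta_i\le1$, we get
\[
(1-\bar b_j)\prod_{l>j'}y_l>1-\theta_j-\sum_{l>j'}q_l(1-\theta_l)\ge\sum_{i\le j',\ i\ne j}\bar b_i+\sum_{l>j'}\frac{b_l}{y_2}.
\]
For $j\ge2$ this implies \eqref{eq:w1}. For $j=1$, multiply it by $y_2$.

To prove \eqref{eq:w2}, drop the index $l$ and write $1/\theta=u=3+r$, where $r\ge0$. We have
\[
\theta\le1-2\theta_2=\coth(\ell_2/2)-2/\ell_2\le\ell_2/6.
\]
Hence $1/y_2=1+1/\ell_2-\theta_2\le1+u/6-1/u$. Moreover $b/q=u(\kappa-1)/(\kappa+1)$ and $\theta/q=\theta+\kappa-1$. Dividing \eqref{eq:w2} by $q$, we see that it suffices to show
\begin{equation}\label{eq:w3}
u-1+\frac{u^2}6+\Big(1-\frac2u\Big)\frac{\kappa+1}{\kappa-1}\le\kappa+1.
\end{equation}
At $\ell=2$ we would have $\theta>1/3$, so $\ell>2$. Then $e^\ell-1\ge\ell(\ell+1)$, which gives $\theta\ge1/(\ell+1)$, or $\ell\ge2+r$. Therefore
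\[
\kappa=\int_0^1e^{\ell x}dx\ge\frac{e^2-1}2+\frac{e^2+1}4r+\frac{e^2-1}8r^2\ge3.19+2.09r+0.79r^2.
\]
In particular $(\kappa+1)/(\kappa-1)\le(2+r)/(1+r)$. So the last term on the left of \eqref{eq:w3} is at most $(2+r)/(3+r)\le2/3+r/9$. The other terms sum to $3.5+2r+r^2/6$. The right side of \eqref{eq:w3} thus exceeds the left by at least $0.02-0.03r+0.6r^2>0$.
\end{proof}

Since $e^{-a_j}=q_je^{d_j}$, we can fix $\varepsilon\in(0,1)$ such that, for every $j$,
\begin{equation}\label{eq:eps}
(1+\varepsilon)\frac{e^{-a_j}}{b_j}\sum_{i\ne j}b_i\prod_{l<j,\ l\ne i}y_l\le(1-\varepsilon)\lambda_j\qquad\text{whenever }d_j\le\varepsilon.
\end{equation}

\subsection{The lottery}

Let $\chi$ be smooth and nonincreasing, with $\chi=1$ on $(-\infty,0]$ and $\chi=0$ on $[1,\infty)$. Put $\gamma_i=b_i/q_i$. For small $\rho>0$, define
\[
\pi_i(a_i)=\Big(1-\frac{2d_i}{\ell_i}\Big)\chi\Big(\frac{d_i-\gamma_i\rho}{\rho^2}\Big),\qquad \bar z_i=\lambda_i(\ell_i-\gamma_i\rho)+\rho^2.
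\]
Then $\pi_i$ is a smooth distribution function on $A_i$, which we extend by zero to negative arguments, and $\lambda_i\ell_i/2\le\bar z_i\le\lambda_i\ell_i$.

In the \emph{benchmark}, ranks have law $\mu$ and shortfalls are $1-q_ie^{a_i}$. Bidder $i$'s score in the final is then $r_i=(e^{-a_i}-q_i)/(b_i\zeta_i)$, and $\partial r_i/\partial a_i=-1/w_i$. For $r\ge0$, let
\[
H_i(r)=y_i-\E\int_0^{b_i\zeta_ir}\pi_i\big(-\ln(q_i+u)\big)\,du.
\]
This function is smooth. For $r>0$ it is the benchmark probability that $i$ is not a finalist with score below $r$. Since $w_ie^{-a_i}=b_i\zeta_i$,
\begin{equation}\label{eq:H}
-H_i'(r)=\E\big[\pi_i'(a_i)w_i\ind\{r_i>r\}\big]\le(1+\varepsilon)b_i,
\end{equation}
where the expectation is over $\zeta_i$ and $a_i\sim\mu_i$.

Let $\delta$ be the benchmark probability of $\Du$. With expectations over $\zeta_j$, put $Y_j^0(a_j)=\E\prod_{i\ne j}H_i(r_j)$ and
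\[
Y_j=Y_j^0-\delta\,\E H_{3-j}(r_j),\qquad W_j=\frac{y_{3-j}}{y_j}(1-e^{-a_j})\qquad(j=1,2).
\]
For $j\ge3$, put $Y_j=Y_j^0$ and $W_j=0$. In the benchmark, a bidder with $a_j<\ell_j$ is selected in the final with probability $\pi_jY_j$, and wins the duel with probability $\delta W_j$. Let $L_0(a)$ be the probability that the lottery is used and leaves the good unsold.

\begin{lem}\label{lem:lottery}
For small $\rho$ and then large $K$, there are smooth functions $z_j:A_j\to[0,\bar z_j]$ and a lottery $\xi$ such that $L_j=0$ when $a_j=0$, and
\begin{equation}\label{eq:reduced}
\E_\mu L_0=\Delta,\qquad \E_{-j}L_j+\pi_jY_j+\delta W_j=\lambda_ja_j\quad\text{on }A_j.
\end{equation}
Moreover, $\delta\to0$ as $K\to\infty$.
\end{lem}
\begin{proof}
This is a reduced-form problem in the sense of \citet{border}. We reduce it to a finite transportation problem.

\paragraph{Step 1: the targets.}
Define $z_j$ and $z_j^0$ by
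\[
(1-\pi_j)z_j=\lambda_ja_j-\pi_jY_j-\delta W_j,\qquad (1-\pi_j)z_j^0=\lambda_ja_j-\pi_jY_j^0.
\]
There is no circularity: $\delta$ depends only on the functions $z_j=z_j^0$ with $j\ge3$. Both right sides vanish at $\ell_j$, where $1-\pi_j$ has a simple zero. So $z_j=z_j^0+\delta z_j^1$, where $z_j^0$ and $z_j^1$ are smooth, do not depend on $K$, and vanish at $0$.

By \eqref{eq:H} and \eqref{eq:eps}, $0\le(Y_j^0)'\le(1-\varepsilon)\lambda_j$ on the support of $\pi_j$. Since $Y_j^0(\ell_j)=\lambda_j\ell_j$, we have $\varepsilon\lambda_jd_j\le Y_j^0-\lambda_ja_j\le\lambda_jd_j$ there. Now
\[
z_j^0=\lambda_ja_j-\frac{\pi_j}{1-\pi_j}\big(Y_j^0-\lambda_ja_j\big).
\]
The subtracted term vanishes off the support of $\pi_j$ and lies in $[0,\lambda_j\ell_j/2]$ on it. It is at least $\varepsilon\lambda_j\ell_j/4$ when $d_j\le\gamma_j\rho$. Thus, for small $\rho$,
\begin{equation}\label{eq:z0}
\lambda_ja_j/3\le z_j^0\le\lambda_j\min\{a_j,\ell_j-\gamma_j\rho\}.
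\end{equation}

Let $\nu_j=(1-\pi_j)\mu_j$, with total mass $\omega_j=y_j-b_j\rho+O(\rho^2)$. Let $f_j(h)$ be the benchmark probability that $j$ is a non-finalist with label $h$, and let $\Lambda=4\max_j\ell_j$. If $\lambda_ja_j/4\le z_j\le\bar z_j$, then $\nu_j(z_j/\bar z_j\le p)\le\Lambda p$ for all $p$, and hence
\begin{equation}\label{eq:labels}
\sum_{h'\le h}f_j(h')\le\Lambda\int_0^1\Pr\big(\mathrm{Binomial}(K,p)\le h\big)\,dp\le\frac{\Lambda(h+1)}K.
\end{equation}
This applies to $j\ge3$, so $\delta\le\Lambda/K$. For large $K$ it therefore applies to $j=1,2$ as well.

In the benchmark, no rank is at its top with probability $\Pi$. This event occurs exactly when the lottery is used or a bidder below his top is selected in a duel or final. Also $\sum_j\int_{a_j<\ell_j}\lambda_ja_j\,d\mu_j=\Pi-\Delta$. Subtracting, first with the duel and then without it, gives
\begin{equation}\label{eq:budget}
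\Pr(\text{lottery})=\Delta+\sum_j\int z_j\,d\nu_j,\qquad \prod_j\omega_j=\Delta+\sum_j\int z_j^0\,d\nu_j.
\end{equation}

\paragraph{Step 2: a strict inequality.}
For $u\in[0,1]^k$, let $B(u)=\Delta+\sum_j\lambda_j\phi(u_j)-\prod_ju_j$. Strict convexity of $\ln\phi(e^x)$ gives $\phi(u_j)\ge\phi(y_j)(u_j/y_j)^{1/\theta_j}$, with equality only if $u_j\in\{0,y_j\}$. By the weighted inequality of arithmetic and geometric means,
\[
\frac{B(u)}{\Pi}\ge1-\sum_j\theta_j+\sum_j\theta_j\Big(\frac{u_j}{y_j}\Big)^{1/\theta_j}-\prod_j\frac{u_j}{y_j}\ge0.
\]
The equality cases show that $B$ vanishes only at $y$ and possibly at $0$.

We have $\nabla B(y)=0$. The Hessian $\mathsf H$ of $B$ at $y$ has diagonal entries $\lambda_j/q_j$ and off-diagonal entries $-\prod_{l\ne i,j}y_l$. Lemma \ref{lem:weights} gives $\mathsf Hb>0$ in every coordinate. So $\mathrm{diag}(b)\,\mathsf H\,\mathrm{diag}(b)$ is strictly diagonally dominant, and $B$ is convex near $y$. Also $\nabla B(\omega)=-\rho\mathsf Hb+O(\rho^2)$. Since $\lambda_i\phi'(\omega_i)=\bar z_i+O(\rho^2)$, for small $\rho$ the point $\omega$ lies in the open set
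\[
\mathcal O=\Big\{u:\ \prod_{j\ne i}u_j>\bar z_i+\rho^2\text{ for all }i\Big\}.
\]

Put $\underline z=\min_j\lambda_j\ell_j/2$. Let $u_0=\underline z/(8\Lambda)$ if $k\ge3$, and $u_0=0$ if $k=2$. Then, for small $\rho$,
\begin{equation}\label{eq:Theta}
\Theta(u):=B(u)-B(\omega)-\rho^2\sum_j\lambda_j(\omega_j-u_j)>0
\quad\text{if }u\le\omega,\ u\ne\omega,\ \max_ju_j\ge u_0.
\end{equation}
On a fixed ball around $y$, this follows from convexity and the formula for $\nabla B(\omega)$. On the rest of the stated region, $B$ is bounded away from zero and the other terms are $O(\rho^2)$. For $k=2$ this uses $B(0)=\Delta>0$.

\paragraph{Step 3: the transportation problem.}
Each label profile $h$ outside $\Du$ has supply $\prod_jf_j(h_j)$. It may ship to the seller or to any pair $(j,h_j)$. The seller demands $\Delta$, and the pair $(j,h_j)$ demands $f_j(h_j)\bar z_jh_j/K$. Total supply equals total demand by \eqref{eq:budget}.

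Given a solution, let $\xi_j(h)$ be the fraction of the supply at $h$ that is shipped to $(j,h_j)$. All $f_j(h_j)$ are positive, so label zero never wins the lottery. The mean of the binomial gives $\E_{-j}L_j=(1-\pi_j)z_j$, and the lemma follows.

By the max-flow min-cut theorem, a solution exists if the following holds for all sets of labels $Z_1,\dots,Z_k$: the supply of $\prod_jZ_j$ is at most $\Delta$ plus the demand of the pairs $(j,h)$ with $h\in Z_j$. Let $u_j=f_j(Z_j)$ and $\bar u=\max_ju_j$. The supply in question is at most $\prod_ju_j$. We take $K$ large and consider four cases.

\textbf{Case (1):} $u\in\mathcal O$. By balance, it suffices that the supply outside $\prod_jZ_j$ covers the demand of the remaining pairs. Fix $i$ and a positive label $h\notin Z_i$. The profiles with $h_i=h$ and $h_j\in Z_j$ for all $j\ne i$ supply at least $f_i(h)(\prod_{j\ne i}u_j-\delta)\ge f_i(h)\bar z_i$. These sets of profiles are disjoint.

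\textbf{Case (2):} $u\notin\mathcal O$ and $\bar u\ge u_0$. The measures $\nu_j$ and $\mu_j$ agree below rank $\ell_j-\gamma_j\rho-\rho^2$. So by \eqref{eq:z0}, the quantile function of $z_j^0$ under $\nu_j$ is at most $\lambda_j(\phi'+\rho^2)$. Hence
\[
\int z_j^0\Pr(h_j\notin Z_j\mid a_j)\,d\nu_j\le\lambda_j\big[\phi(\omega_j)-\phi(u_j)+\rho^2(\omega_j-u_j)\big].
\]
Also $\E|\bar z_jh_j/K-z_j^0(a_j)|\to0$ uniformly as $K\to\infty$. By the second identity in \eqref{eq:budget}, the required inequality has slack at least $\Theta(u)-o(1)$. By \eqref{eq:Theta}, $\Theta$ has a positive minimum on the compact set of $u\le\omega$ in this case.

\textbf{Case (3):} $4\Lambda/K\le\bar u<u_0$. Here $k\ge3$. Take $j$ with $u_j=\bar u$. By \eqref{eq:labels}, at least half the mass of $Z_j$ has label at least $\lfloor\bar uK/(2\Lambda)\rfloor\ge\bar uK/(4\Lambda)$. Its demand is at least $\underline z\bar u^2/(8\Lambda)\ge\bar u^3\ge\prod_ju_j$.

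\textbf{Case (4):} $\bar u<\min\{4\Lambda/K,u_0\}$. Again $k\ge3$, so the profile of zero labels lies in $\Du$. Let $u^+=\sum_jf_j(Z_j\setminus\{0\})$. The supply is at most $u^+\bar u^2\le16\Lambda^2u^+/K^2$, and the demand is at least $u^+\underline z/K$.
\end{proof}

Fix $\rho$ and $K$ as in the lemma, with $K$ so large that $\delta W_j'\le\varepsilon\lambda_j/2$ for all $j$.

\subsection{Proof of Theorem \ref{thm:auction}}\label{app:cert}

Write $\hat c_i=\min\{c_i,Nd_i\}$ and $\check c_i=c_i-\hat c_i$. Let $\bar\pi=\max_i\sup\pi_i'$. Let $X_i$ be bidder $i$'s expected payment as a losing contestant, and let $x_0=1-\sum_ix_i$. Then
\begin{equation}\label{eq:loss}
1-\sum_it_i-\sum_iD_iU_i=x_0+\sum_i(D_iC_i-X_i)+\sum_i(P_i-D_iP_i).
\end{equation}
We bound the first two terms on the right by continuous functions, each involving at most one shortfall. The rebates will then replace these functions by their averages.

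\paragraph{Step 1: differentiating.}
Let $\E^i$ denote expectation over the seller's draws with $i$ treated as a finalist. Let $o_i(c)$ be the minimum of $c_j/w_j$ over the other finalists. The final contributes
\[
\int_0^{a_i}\pi_i'(\tau)\,\E^i\big[\ind_{\Du^c}\min\{c_i,\,N(\ell_i-\tau),\,w_io_i(c)\}\big]\,d\tau
\]
to $C_i$, and the integrand depends on $a_i$ only through $w_i$. The probability of $\Du$ is smooth and does not depend on $a_1$ or $a_2$. The functions $L_i$ are smooth. So $C_i$ is continuous, uniformly Lipschitz in $a_i$, and right differentiable in $a_i$.

In either contest, differentiating $\min\{c_i,p_i\}$ through the factor $e^{a_i}$ gives at most $p_i\ind\{p_i<c_i\}$. These terms total at most $X_i$. The upper limit of the integral contributes
\[
V_i(a,c)=\pi_i'(a_i)\,\E^i\big[\ind_{\Du^c}\min\{\hat c_i,\,w_io_i(c)\}\big].
\]
Writing $\partial_i$ for the ordinary partial derivative in $a_i$, we obtain
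\begin{equation}\label{eq:DC}
D_iC_i-X_i\le V_i(a,c)+\hat c_i\,\partial_iL_i+\check c_i(\partial_iL_i)^+.
\end{equation}
This also holds at $a_i=\ell_i$, where $D_iC_i=0$ and $\hat c_i=0$.

The final leaves the good unsold only if $d_i\le\ell_i-\tau_i<c_i/N$ for some $i$. Hence
\begin{equation}\label{eq:x0}
x_0\le L_0(a)+\frac{\bar\pi}N\sum_i\check c_i.
\end{equation}

\paragraph{Step 2: separating the shortfalls.}
Let $J$ be the finalist with the lowest benchmark score $r_j$, with ties broken by index. A minimum is at most its $J$th term, so
\begin{equation}\label{eq:G}
\sum_iV_i(a,\hat c)\le\sum_jG_j(a)\hat c_j,\qquad G_j(a)=\sum_i\pi_i'(a_i)\,\E^i\Big[\ind_{\Du^c}\ind\{J=j\}\frac{w_i}{w_j}\Big].
\end{equation}
The function $G_j$ is bounded. It is continuous wherever $a_j<\ell_j$, because $r_j$ is then atomless. Since $\hat c_j\le Nd_j$, the product $G_j\hat c_j$ is continuous everywhere.

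For $a_j<\ell_j$ we claim that
\begin{equation}\label{eq:Gmean}
\E_{-j}G_j=(\pi_jY_j)'.
\end{equation}
The term $i=j$ has mean $\pi_j'Y_j$. By independence and \eqref{eq:H}, a term $i\ne j$ has mean
\[
\pi_j\,\E\Big[\frac{-H_i'(r_j)}{w_j}\Big(\prod_{l\ne i,j}H_l(r_j)-\delta\,\ind\big\{\{i,j\}=\{1,2\}\big\}\Big)\Big].
\]
These terms sum to $\pi_jY_j'$, which proves \eqref{eq:Gmean}.

Next let $g_{ij}=(1+\varepsilon)b_ie^{a_i}/(b_je^{a_j})\ge w_i/w_j$, and let $N'=\bar\pi+N\max_{i,j,a}g_{ij}$. We claim that
\begin{equation}\label{eq:incr}
V_i(a,c)-V_i(a,\hat c)\le\sum_{j\ne i}\Xi_{ij},\qquad
\Xi_{ij}=\pi_i'(a_i)\min\Big\{g_{ij}\check c_j,\ N'd_i,\ N'\min_{l<j}d_l\Big\}.
\end{equation}
Raise $\hat c_j$ to $c_j$ one coordinate $j\ne i$ at a time, in decreasing order of $j$. At step $j$, the quantity $\min\{\hat c_i,w_io_i\}$ rises by at most $g_{ij}\check c_j$, and also by at most $\hat c_i\le Nd_i$. Now take $l<j$ with $l\ne i$, whose shortfall is still $\hat c_l$. If $l$ is a finalist, the quantity stays below $g_{il}Nd_l$. Otherwise it rises by at most $1$, and this case has probability $1-\pi_l\le\bar\pi d_l$. This proves \eqref{eq:incr}.

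Put $R_j(a)=\Pr(\Du\mid a)W_j'(a_j)$, $\Gamma_0=L_0$ and, for $j\ge1$,
\[
\Gamma_j(a,c_j)=\hat c_j\big(G_j+\partial_jL_j+R_j\big)+\check c_j\Big(R_j+(\partial_jL_j)^++\frac{\bar\pi}N\Big)+\sum_{i\ne j}\Xi_{ij}.
\]
These functions are continuous. By \eqref{eq:DC}, \eqref{eq:x0}, \eqref{eq:G} and \eqref{eq:incr},
\begin{equation}\label{eq:major}
x_0+\sum_i(D_iC_i-X_i)+\sum_jR_jc_j\le\sum_{j=0}^k\Gamma_j.
\end{equation}

\paragraph{Step 3: the averages.}
We show that, for large $N$,
\begin{equation}\label{eq:mean}
\E_{-j}\Gamma_j\le\lambda_jc_j\qquad(j\ge1).
\end{equation}
By \eqref{eq:Gmean} and the derivative of \eqref{eq:reduced}, the first term of $\Gamma_j$ has mean $\lambda_j\hat c_j$. The other terms vanish unless $d_j<1/N$, so assume that $d_j<1/N\le\varepsilon$.

The function $\Xi_{ij}$ vanishes if $i$ or some $l<j$ is at his top rank. Also $\E_i[\pi_i'e^{a_i};\,a_i<\ell_i]=1$. So \eqref{eq:eps} gives $\E_{-j}\sum_{i\ne j}\Xi_{ij}\le(1-\varepsilon)\lambda_j\check c_j$. Next, $\E_{-j}R_j=\delta W_j'\le\varepsilon\lambda_j/2$. Finally, $L_j$ is $1-\pi_j$ times a nonnegative smooth function that does not depend on $N$. Hence $(\partial_jL_j)^+=O(1-\pi_j)=O(1/N)$. For large $N$ the other terms therefore have mean at most $\lambda_j\check c_j$, which proves \eqref{eq:mean}.

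\paragraph{Step 4: the rebates.}
For a continuous function $f$ of $(a,c)$, define
\[
\mathcal T_if(a,c)=e^{a_i}\int_0^{a_i}e^{-u}\big[f(u,a_{-i},c)-\E_if(a_{-i},c)\big]\,du.
\]
This function is continuous, uniformly Lipschitz in $a_i$, and zero at $a_i=0$. It satisfies
\[
(D_i-1)\mathcal T_if=f-\E_if.
\]
Below $\ell_i$ this follows by differentiation. At $\ell_i$ it holds because the integral equals $-q_i(f-\E_if)$.

For $j\in\{0,\dots,k\}$, let $\Gamma_j^i$ be $\Gamma_j$ with the ranks $a_l$, for $l<i$ and $l\ne j$, integrated out. Set
\[
P_i=\ind\{i\le2\}\,R_{3-i}(a)\,c_{3-i}+\sum_{j\in\{0,\dots,k\}\setminus\{i\}}\mathcal T_i\Gamma_j^i.
\]
This is continuous and does not depend on $c_i$. Its first term does not depend on $a_i$. Summing over $i$, the other terms telescope:
\[
\sum_i(P_i-D_iP_i)=\sum_jR_jc_j-(\Gamma_0-\E_\mu\Gamma_0)-\sum_{j\ge1}(\Gamma_j-\E_{-j}\Gamma_j).
\]
By \eqref{eq:major}, \eqref{eq:reduced} and \eqref{eq:mean}, the right side of \eqref{eq:loss} is at most $\Delta+\sum_j\lambda_jc_j$. This is \eqref{eq:cert}.

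At $a_i=0$, bidder $i$ is never a finalist and never wins the lottery. If $i\ge3$, then $C_i=P_i=0$. If $i\le2$, then $C_i$ is at most $\Pr(\Du\mid a)$ times his duel threshold, and this product equals $R_{3-i}c_{3-i}=P_i$. So $U_i\ge0$. \qed

\subsection{Proof of Theorem \ref{thm:main}}\label{app:main}

\paragraph{Undominated messages.}
A truthful report with the direct plan $0$ always gives a nonnegative payoff. So audits are strictly dominated, and interim participation holds in every Bayes-Nash equilibrium. A false report is weakly dominated by the truthful report with the same plan, which does strictly better against an audit. A truthful report with any given plan is the unique best reply to an audit naming that plan. Hence the undominated messages are exactly the truthful ordinary ones.

\paragraph{Revenue.}
Take an equilibrium in undominated strategies. Replacing the number $a_i$ in a plan with $\min\{a_i+\eta,\ell_i\}$ shifts the rank used in $M^\circ$ in the same way. It changes neither $\alpha$ nor the fines. The proof of Lemma \ref{lem:verify} therefore applies. Fines only add revenue, so revenue is at least $R^*$. In view of Lemma \ref{lem:upper}, it remains to prove that such an equilibrium exists. Fix $(I,F)$.

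\begin{lem}\label{lem:device}
For every $\eta>0$ there are a device and measurable input rules $\iota_i(\sigma_i)$ with the following property. Suppose that the ranks are the device's output $\alpha$ and the payoffs are $U_i$. Then no bidder gains more than $\eta$ ex ante by choosing, as a possibly random function of his signal, another input and a map $\alpha_i\mapsto a_i$ or $\alpha_i\mapsto\min\{\alpha_i+a_i,\ell_i\}$ to apply to his rank.
\end{lem}
\begin{proof}
By uniform continuity, we may replace each $A_i$ with a fine finite rational grid $A_i'$ and allow all maps $f:A_i'\to A_i'$.

A \emph{mediator} is a kernel $e(\alpha\mid\sigma)$ from signals to $\prod_iA_i'$ that is constant on the cells of a product of finite measurable partitions. Mediators form a convex set. A \emph{deviation} of bidder $i$ is a family $T_i=(T_{i,f})_f$ of positive linear maps, from the bounded measurable functions on $S_i$ to $L^\infty(Q_i)$, with $\sum_fT_{i,f}1=1$. Here $Q_i$ is the law of $\sigma_i$. By the theorems of Alaoglu and Tychonoff, deviations form a compact convex set under pointwise weak$^*$ convergence. Define the gain
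\[
\mathcal G_i(e,T_i)=\E\sum_{f,\alpha}T_{i,f}\big[e(\alpha\mid\cdot,\sigma_{-i})\big](\sigma_i)\,U_i(f(\alpha_i),\alpha_{-i},c)-\E\sum_\alpha e(\alpha\mid\sigma)U_i(\alpha,c).
\]
Only finitely many functions $e(\alpha\mid\cdot,\sigma_{-i})$ occur. So $\mathcal G_i$ is well defined, affine in each argument, and continuous in $T_i$. For such a function on the product of a convex set and a compact convex set, the minimax theorem of \citet{fan} gives
\[
\inf_e\max_T\sum_i\mathcal G_i(e,T_i)=\max_T\inf_e\sum_i\mathcal G_i(e,T_i).
\]

We show that the right side is at most zero. Fix $T$. For a kernel $\beta_i$ from $S_i$ to $A_i'$, define
\[
T_i\beta_i(a\mid\cdot)=\sum_{f,\alpha_i:\ f(\alpha_i)=a}T_{i,f}\big[\beta_i(\alpha_i\mid\cdot)\big].
\]
Start from any kernel $\beta_i^0$, and let $\beta_i^{r+1}$ be a kernel that is a version of $T_i\beta_i^r$. The average $\bar\beta_i$ of the first $r$ kernels satisfies $|T_i\bar\beta_i-\bar\beta_i|\le1/r$ almost surely, in each coordinate. Approximate $\bar\beta_i$ uniformly by a finite-valued kernel $\hat\beta_i$. Each $T_{i,f}$ has norm at most one, so $|T_i\hat\beta_i-\hat\beta_i|$ can be made arbitrarily small almost surely. For $e=\prod_i\hat\beta_i$, the gain $\mathcal G_i$ is the gain from playing $T_i\hat\beta_i$ instead of $\hat\beta_i$ against $\hat\beta_{-i}$. It is therefore arbitrarily small.

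So some mediator makes the total gain at most $\eta/2$ for all $T$. Obedience is a deviation with zero gain, so each individual gain is at most $\eta/2$. Use the cells of the partitions as inputs, and choose a point $\sigma_Z$ in each cell $Z$. Reporting $Z$ and applying $f$ with probability $p(Z,f\mid\sigma_i)$ is the deviation $T_{i,f}[g]=\sum_Zp(Z,f\mid\cdot)g(\sigma_Z)$. Rounding the mediator's probabilities to rationals gives the device.
\end{proof}

\paragraph{An exact equilibrium.}
Take devices and input rules from Lemma \ref{lem:device} with errors $\eta_r\to0$. We use the theorem of \citet{komlos}: an $L^1$-bounded sequence has a subsequence all of whose further subsequences have almost surely convergent Ces\`aro averages. Apply it to the integrals of a countable dense set of continuous functions on $A$ against the devices' outputs, and diagonalize. After passing to a subsequence, the averages of the outputs converge weakly almost surely. We arrange this both for the prescribed inputs and for each of the $k$ profiles in which one bidder's inputs are all replaced by $1$.

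Let every active bidder report truthfully and send the mediated plan with $a_i=0$, these devices, and his prescribed inputs. These strategies are undominated, and almost surely no fine is paid. By continuity of $U_i$ and bounded convergence, bidder $i$'s expected payoff is the Ces\`aro limit of his expected payoffs under the individual devices.

Consider a deviation by bidder $i$. We may assume that it uses only truthful ordinary messages. It induces a deviation from each device, of the kind covered by Lemma \ref{lem:device}. Condition on the signals and on his plan. If the named devices agree and the averages converge, his payoff is the limit of the averages of the induced payoffs. This is almost surely the case when his plan is direct. In every other case his plan is mediated and he is fined, so his payoff is at most $-\bar U$. Thus his payoff is almost surely at most the lower limit of those averages. By Fatou's lemma and $\eta_r\to0$, the deviation is not profitable. \qed

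\end{document}
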